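\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\st}{\preceq_{\mathrm{st}}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Pinc}{\PP_{\mathrm{inc}}}
\newcommand{\Pcon}{\PP_{\mathrm{con}}}
\newcommand{\Pall}{\PP_{\mathrm{all}}}
\newcommand{\Rcon}{R_{\mathrm{con}}}
\newcommand{\Rall}{R_{\mathrm{all}}}
\newcommand{\Rgen}{R_{\mathrm{gen}}}
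\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\step}[1]{\par\medskip\noindent Step #1.}

\title{Monotonicity of Extremal Perfect Equilibria\\ under Arbitrary Trembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the largest and smallest perfect equilibria of a monotone supermodular Bayesian game increase with type if mistakes may depend on type in any way. He, Sun, and Xu prove monotonicity when trembles increase stochastically with type or when actions are finite. We remove both restrictions in the standard informational settings. If beliefs have densities bounded above and away from zero, the limits of equilibria under arbitrary perturbations have a largest and a smallest element, both pure and monotone, on all compact metric action lattices. If types are affiliated, the same conclusion holds under the general notion of perfection. Some condition on beliefs is unavoidable: the restriction to increasing trembles cannot simply be deleted, even with binary actions. For countable private types, we characterize the belief systems under which the largest perfect equilibrium is monotone in every monotone supermodular game.
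\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Predictions in Bayesian games with strategic complementarities are usually summarized by the two extreme equilibria. These exist under supermodularity \citep{mr,vives}, and they increase with type under natural conditions on payoffs and beliefs \citep{vzv}. Because they may rely on weakly dominated actions, \citet{hsx}, henceforth HSX, study the extremes of the set of perfect equilibria instead. Their main theorem gives a largest and a smallest perfect equilibrium, both pure and monotone. It requires that a player tremble with the same probability at every type, and that her trembles increase stochastically with type. For a general notion of perfection with unrestricted trembles, they prove monotonicity with finite actions and show that it can fail with infinite actions.

These results leave out a natural case. Firms often choose from a continuum, and the analyst rarely knows how their mistakes depend on their information. A firm with a poor project may be the one most likely to overinvest by accident. In this paper, we place no restriction on the shape of mistakes, allow infinite action spaces, and ask what must be true of beliefs.

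We first consider limits of exact equilibria of perturbed games. The set $\Pcon$ is obtained from the definition in HSX by dropping the requirement that trembles be increasing. The larger set $\Pall$ also lets tremble probabilities depend on type. Theorem~\ref{thm:pert} shows that both sets have pure extremal elements. Those of $\Pcon$ are monotone whenever the beliefs of a player's types are uniformly equivalent. Those of $\Pall$ are monotone whenever beliefs have densities bounded above and away from zero.

We then turn to the set $\PP$ of all perfect equilibria. Theorem~\ref{thm:gen} shows that its extremal elements are monotone whenever types are affiliated. Types may be multidimensional, densities may be unbounded or vanish, and actions may lie in any compact metric lattice. Bounded densities also suffice, for a class of action lattices that includes the Euclidean ones.

One would like to dispense with conditions on beliefs altogether. We show that this is impossible for each of the three sets, and Table~\ref{tab} records which conditions suffice for which set. For countable private types, Theorem~\ref{thm:iff} gives a condition on beliefs that is both necessary and sufficient for the largest element of $\PP$ to be monotone for all payoffs.

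\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
& Uniform equivalence & Affiliation & Bounded densities\\
\midrule
$\Pcon$ & Yes (Theorem~\ref{thm:pert}) & No (Examples~\ref{ex:chain}, \ref{ex:binary}) & Yes (Theorem~\ref{thm:pert})\\
$\Pall$ & No (Example~\ref{ex:tails}) & No (Example~\ref{ex:chain}) & Yes (Theorem~\ref{thm:pert})\\
$\PP$ & No (Example~\ref{ex:tails}) & Yes (Theorem~\ref{thm:gen}) & Yes (Theorem~\ref{thm:gen})\\
\bottomrule
\end{tabular}
\caption{Are the extremal elements monotone in every monotone supermodular game? The last entry assumes locally complete action lattices.}\label{tab}
\end{table}

The difficulty is that a higher type need not expect higher actions from opponents who tremble nonmonotonically. Replacing the trembles by their monotone envelope does not help, because frequent mistakes at a few low types would then spread to all types. We instead construct new trembles, still rare and still nonmonotone, under which the higher type expects at least as much as the lower type did before. Under affiliation, each opponent imitates finitely many randomly sampled lower types. Under bounded densities, the probability of a mistake is smoothed by a maximal function.

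\medskip
\textbf{Literature review.}
The closest work is HSX. Our existence argument follows the proof of their Theorem~2, and the game that proves necessity in Theorem~\ref{thm:iff} generalizes their Example~1. \citet{athey}, \citet{mcadams}, and \citet{reny} prove that monotone equilibria exist, and \citet{hsx2} that perfect monotone equilibria exist. These papers do not bound the equilibrium set. Perfection is due to \citet{selten}; see \citet{ss} for infinite games and \citet{bfv} for Bayesian games. \citet{cnm} and \citet{ckk} study it in supermodular games with complete information.

Several tools come from other fields. Our coupling for affiliated types applies the inequality of \citet{holley} to a \emph{folding} of two distributions in the sense of \citet{bg}; \citet[Lemma~5.5]{gandolfi} notes that folding preserves log-supermodularity. The smoothing uses the constructions of weights in \citet{cr} and \citet{rdf}. Sorting a function one coordinate at a time is the method of \citet{cfg} and \citet{pinto}. The contagion in Example~\ref{ex:binary} is of the kind found by \citet{rubinstein}.

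Section~\ref{sec:model} sets out the model. Section~\ref{sec:pert} treats perturbed games, Section~\ref{sec:gen} treats general perfection, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{The model}\label{sec:model}

We use the framework of HSX. The set of players is $I=\{1,\ldots,N\}$, with $N\ge2$. Each action space $(A_i,d_i)$ is a compact metric lattice with continuous lattice operations, and has extreme elements $\underline a_i$ and $\overline a_i$. The private type space $T_i$ and the space $T_0$ of residual states are partially ordered measurable spaces. Products carry the coordinatewise order, and $T_{-i}=T_0\times\prod_{j\ne i}T_j$.

Each $T_i$, $i\in I$, has a reference probability $\lambda_i$, to which ``almost every'' refers. Player $i$'s beliefs form a transition probability $p_i$ from $T_i$ to $T_{-i}$. They are compatible with the reference probabilities: if $B\subseteq T_j$ is $\lambda_j$-null, then $p_i(\{t_j\in B\}\mid t_i)=0$ for almost every $t_i$. The payoff $u_i(a,t)$ is bounded, jointly measurable, and continuous in $a$.

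A behavioral strategy $g_i$ is a transition probability from $T_i$ to $A_i$. It is completely mixed if it has full support at every type. We identify a pure strategy $v_i$ with $\delta_{v_i}$, and call it monotone if it agrees almost everywhere with a measurable increasing map. The order $\st$ on probability measures is defined by bounded measurable increasing functions. Profiles are compared in this order at almost every type.

For a bounded measurable function $\phi$ on $A_{-i}\times T_{-i}$ and a profile $g$, put
\[
\phi_g(t_{-i})=\int\phi(a_{-i},t_{-i})\bigotimes_{j\ne i}g_j(da_j\mid t_j).
\]
The interim payoff $V_i(a_i,t_i;g)$ is $\int\phi_g\dd p_i(\cdot\mid t_i)$ with $\phi=u_i(a_i,\cdot,t_i,\cdot)$. Its set of maximizers is $\BR_i(t_i;g)$. For beliefs $P,P'$ on $T_{-i}$, we write
\[
(P,g)\preceq(P',h)\quad\text{if}\quad\int\phi_g\dd P\le\int\phi_h\dd P'\ \text{ for every increasing }\phi.
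\]

A game is \emph{monotone supermodular} if it satisfies the next two assumptions.

\begin{assumption}\label{as:1}
Each $u_i$ is supermodular in $a_i$ and has increasing differences in $(a_i,a_{-i})$.
\end{assumption}

\begin{assumption}\label{as:2}
(a) Each $u_i$ has increasing differences in $(a_i,t)$. (b) If $s\le s'$ in $T_i$, then $p_i(\cdot\mid s)\st p_i(\cdot\mid s')$.
\end{assumption}

We say that \emph{types are Euclidean} if each $T_k$, $0\le k\le N$, is a Borel subset of a Euclidean space with the usual order, that space carries a product $m_k$ of probability measures on the line, and for $j\in I$ the measures $\lambda_j$ and $m_j$ have the same null sets in $T_j$. Atoms are allowed. Let $m_{-i}=\bigotimes_{k\ne i}m_k$. We use three conditions on beliefs.
\begin{enumerate}
\item[(U)] \emph{Uniform equivalence.} For some $C\ge1$, we have $p_i(\cdot\mid s)\le Cp_i(\cdot\mid s')$ for all $i$ and all $s,s'\in T_i$.
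\item[(B)] \emph{Bounded densities.} Types are Euclidean, each $T_k$ is a product of subsets of the line, and for some $C\ge1$ we have $C^{-1}m_{-i}\le p_i(\cdot\mid s)\le Cm_{-i}$ for all $i$ and $s$.
\item[(A)] \emph{Affiliation.} Types are Euclidean, and beliefs have densities $f_i(\cdot\mid s)$ with respect to $m_{-i}$ such that, for all $x,y$ and all $s\le s'$,
\begin{equation}\label{eq:aff}
f_i(x\mid s)\,f_i(y\mid s')\le f_i(x\wedge y\mid s)\,f_i(x\vee y\mid s').
\end{equation}
\end{enumerate}
Condition (B) implies (U), and it holds for the priors considered by \citet{mcadams}. Condition (A) holds for a common prior with a positive affiliated density \citep{mw}, such as a normal state observed with independent normal errors. It implies Assumption~\ref{as:2}(b); see \citet{kr}.

\section{Perfect equilibria under arbitrary perturbations}\label{sec:pert}

\subsection{Arbitrary perturbations}

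A \emph{perturbation} $q=(\varepsilon,\mu)$ consists of measurable tremble probabilities $\varepsilon_i:T_i\to(0,1)$ and a completely mixed profile $\mu$. An intended profile $r$ is realized as
\[
r_i^q(\cdot\mid t_i)=(1-\varepsilon_i(t_i))\,r_i(\cdot\mid t_i)+\varepsilon_i(t_i)\,\mu_i(\cdot\mid t_i).
\]
It is an equilibrium of the perturbed game $G(q)$ if $r_i(\cdot\mid t_i)$ is concentrated on $\BR_i(t_i;r^q)$ for every $i$ and almost every $t_i$.

\begin{definition}\label{def:pert}
A profile $r$ belongs to $\Pall$ if there are perturbations $q^n$ and equilibria $r^n$ of $G(q^n)$ such that, for every player and almost every type, $\varepsilon_i^n(t_i)\to0$ and $(r^n)_i^{q^n}(\cdot\mid t_i)$ converges weakly to $r_i(\cdot\mid t_i)$. It belongs to $\Pcon$ if each $\varepsilon_i^n$ can be taken constant across types.
\end{definition}

Requiring in addition that each $\mu_i^n$ increase stochastically with type gives the set $\Pinc$ of HSX, so $\Pinc\subseteq\Pcon\subseteq\Pall$. Their Theorem~1 states that, in a monotone supermodular game, $\Pinc$ has pure monotone extremal elements.

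\subsection{Extremal equilibria}

\begin{theorem}\label{thm:pert}
Under Assumption~\ref{as:1}, each of the sets $\Pcon$ and $\Pall$ has a largest and a smallest element, and these are pure. Suppose that Assumption~\ref{as:2} also holds.
\begin{enumerate}[label=(\roman*)]
\item Under \textup{(U)}, the extremal elements of $\Pcon$ are monotone.
\item Under \textup{(B)}, the extremal elements of $\Pall$ are monotone.
\end{enumerate}
\end{theorem}

Part~(i) holds on the same general action and type spaces as the theorem of HSX. Under (U), all types of a player share a common component of their beliefs, and trembles evaluated under that component affect all types alike. Part~(ii) is harder, because some types may now tremble with probability close to one.

\subsection{The role of beliefs}

In the next two examples there are two symmetric players and no residual uncertainty. The types are real numbers $\tau_0>\tau_1>\cdots$, each with positive reference probability.

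\begin{example}\label{ex:chain}
Let $A_i=[0,1]$ and $u_i=-(a_i-2a_j+1)^2$. Type $\tau_0$ is sure that the opponent has type $\tau_0$. For $k\ge1$, type $\tau_k$ is sure that the opponent has type $\tau_{k+1}$.
\end{example}

\begin{example}\label{ex:binary}
Two firms decide whether to invest, with $A_i=\{0,1\}$ and $u_i=a_i(t_i+a_j-1)$. For $l\ge0$, put $n_l=10^{3^l}$ and
\[
\tau_{2l}=4n_l^{-2},\qquad\tau_{2l+1}=8n_{l+1}^{-2},\qquad W_{2l}=n_l,\qquad W_{2l+1}=2n_l.
\]
With $W_{-1}=0$, type $\tau_k$ assigns probability $(W_z-W_{z-1})/W_{k+2}$ to type $\tau_z$ for $0\le z\le k+2$.
\end{example}

\begin{claim}\label{cl:pert}
Both games are monotone supermodular and satisfy \textup{(A)}.
\begin{enumerate}[label=(\alph*)]
\item In Example~\ref{ex:chain}, the largest elements of $\Pcon$ and $\Pall$ prescribe action $0$ at the highest type and action $1$ at all other types.
\item In Example~\ref{ex:binary}, the largest element of $\Pcon$ prescribes investment at $\tau_k$ if and only if $k$ is even.
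\end{enumerate}
\end{claim}

Thus the word ``increasing'' cannot be deleted from Theorem~1 of HSX without a further hypothesis. Finite actions do not suffice for $\Pcon$, although by their Theorem~3 they do suffice under general perfection.

\section{Perfect equilibria}\label{sec:gen}

\subsection{Monotonicity and comparative statics}

The following is Definition~3 of HSX, in the equivalent form given by their Lemma~10(b).

\begin{definition}\label{def:gen}
A profile $r$ is \emph{perfect}, written $r\in\PP$, if there are completely mixed profiles $g^n$ with the following property. For every $i$ and almost every $t_i$, both $g_i^n(\cdot\mid t_i)$ and some sequence of distributions concentrated on $\BR_i(t_i;g^n)$ converge weakly to $r_i(\cdot\mid t_i)$.
\end{definition}

Clearly $\Pall\subseteq\PP$. Under Assumption~\ref{as:1}, the set $\PP$ has pure extremal elements $\alpha^-$ and $\alpha^+$ (HSX, Theorem~2).

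Adapting \citet{reny}, we call a lattice \emph{locally complete} if every neighborhood of a point contains the joins and meets of all nonempty subsets of some smaller neighborhood of that point. Compact sublattices of Euclidean space have this property.

\begin{theorem}\label{thm:gen}
Under Assumptions~\ref{as:1} and~\ref{as:2}, the extremal perfect equilibria $\alpha^-$ and $\alpha^+$ are monotone in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Condition \textup{(A)} holds.
\item Condition \textup{(B)} holds and the action lattices are locally complete.
\end{enumerate}
\end{theorem}

In these cases the set of perfect monotone equilibria also has a largest and a smallest element. HSX show that both conclusions can fail with infinite actions, and that $\alpha^+$ can fall when beliefs rise. Our conditions rule out this last failure as well.

\begin{corollary}\label{cor:cs}
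Consider two monotone supermodular games that differ only in their beliefs, $p$ and $p'$. Then $\alpha^+(p)\le\alpha^+(p')$ and $\alpha^-(p)\le\alpha^-(p')$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Both satisfy \textup{(A)} with the same measures $m_k$, and \eqref{eq:aff} remains true with $f_i'(\cdot\mid s')$ in place of $f_i(\cdot\mid s')$.
\item Both satisfy \textup{(B)} with the same measures $m_k$, the action lattices are locally complete, and $p_i(\cdot\mid s)\st p_i'(\cdot\mid s)$ for all $i$ and $s$.
\end{enumerate}
\end{corollary}

\subsection{A characterization with countable types}

Suppose now that each $T_j$, $j\in I$, is countable and that every type has positive reference probability. The residual space $T_0$ is arbitrary. Given finite sets $F_j\subseteq T_j$ and $\varepsilon\in[0,1]$, define a profile $e^{F,\varepsilon}$ with two actions $0<1$. Player $j$ chooses $1$ with probability $\varepsilon$ at types in $F_j$ and with probability one at all other types. Action $1$ represents an upward mistake.
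\begin{enumerate}
\item[(T)] \emph{Tail dominance.} For every $i$, all $s\le s'$ in $T_i$, every $\varepsilon\in(0,1)$, and all finite sets $F_j'$, there are finite sets $F_j$ such that
\[
\bigl(p_i(\cdot\mid s),e^{F,0}\bigr)\preceq\bigl(p_i(\cdot\mid s'),e^{F',\varepsilon}\bigr).
\]
\end{enumerate}
In words, whatever the lower type gains from mistakes by sufficiently rare opponents' types, the higher type can gain from any given small level of noise.

\begin{theorem}\label{thm:iff}
Fix countable private type spaces as above and beliefs satisfying Assumption~\ref{as:2}(b). The largest perfect equilibrium is monotone for all action lattices and all payoffs satisfying Assumptions~\ref{as:1} and~\ref{as:2}(a) if and only if \textup{(T)} holds. If \textup{(T)} fails, there is such a game, with actions in $[0,2]$, in which the largest elements of both $\PP$ and $\Pall$ are nonmonotone.
\end{theorem}

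Reversing the type orders in (T) gives the corresponding condition for the smallest perfect equilibrium.

\begin{corollary}\label{cor:T}
In a monotone supermodular game with countable private types as above, $\alpha^-$ and $\alpha^+$ are monotone if the private type spaces are finite, or if $N=2$ and $T_0$ is finite.
\end{corollary}

The characterization also shows that neither bound in (B) can be dropped.

\begin{example}\label{ex:tails}
Let $N=2$, $T_0=\{0,1,\ldots,\infty\}$, and $T_2=\{1,2,\ldots,\infty\}$, viewed as ordered subsets of the line. Let $\xi$ equal $k\ge1$ with probability $2^{-k}$.
\begin{enumerate}[label=(\alph*)]
\item Let $T_1=\{1,2\}$. Let $Q$ and $Q'$ be the laws of $(\xi,\xi)$ and $(\xi,\infty)$ on $T_0\times T_2$. Type $1$ believes $\frac23Q+\frac13Q'$, and type $2$ believes $\frac13Q+\frac23Q'$. The measures $m_0$ and $m_2$ give positive mass to $\infty$ and mass proportional to $(k+1)^{-2}$ to each integer $k$. Player~2 always believes $m_0\otimes m_1$, where $m_1$ is uniform.
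\item Let $\omega$ equal $0$ or $\xi$ according to an independent fair coin. Under $\pi$, the type $t_1$ is uniform on $\{1,2,3\}$ and independent of $(\omega,\xi)$, and $(t_0,t_2)$ equals $(\omega,\xi)$, $(\omega,\infty)$, or $(\infty,\infty)$ when $t_1=1$, $2$, or $3$. Let $m_0,m_1,m_2$ be the marginals of $\pi$. Beliefs come from the common prior $\frac12\pi+\frac12m_0\otimes m_1\otimes m_2$.
\end{enumerate}
\end{example}

\begin{claim}\label{cl:tails}
Both belief systems satisfy Assumption~\ref{as:2}(b) and violate \textup{(T)}. The first satisfies \textup{(U)} and the upper bound in \textup{(B)}. The second satisfies the lower bound in \textup{(B)}.
\end{claim}

In particular, a common prior with a positive density does not guarantee monotone extremal perfect equilibria.

\section{Conclusion}\label{sec:conc}

Monotone bounds on perfect equilibria do not require monotone mistakes or finite actions. Bounded densities deliver them for limits of arbitrarily perturbed games, and affiliation delivers them under general perfection. Monotone beliefs alone do not. Some questions remain open. Our exact condition covers only general perfection with countable private types. We do not know whether local completeness is needed in Theorem~\ref{thm:gen}(ii). Nor do we know whether an affiliated \emph{common} prior suffices for $\Pcon$ or $\Pall$, since Examples~\ref{ex:chain} and~\ref{ex:binary} use subjective beliefs.

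\appendix
\section*{Appendix A}
\addcontentsline{toc}{section}{Appendix A}
\setcounter{section}{1}

Reversing all action and type orders preserves Assumptions~\ref{as:1} and~\ref{as:2}, conditions (U), (B), and (A), local completeness, and monotonicity of strategies. It exchanges largest and smallest equilibria. We therefore treat only largest elements. An empty join of actions is $\underline a_i$.

\subsection{Technical preparations}

We use the following standard facts, in the form recorded in Lemmas~1, 3--5, 7, and~8 of HSX.
\begin{enumerate}[label=(F\arabic*)]
\item The order of $A_i$ is closed, monotone sequences converge to their joins or meets, and countable joins and meets of measurable maps are measurable. The order $\st$ on actions is preserved by mixtures, products, and weak limits.
\item Let $W,W'$ be continuous on $A_i$, with $W$ supermodular and $W-W'$ increasing. Then $W$ has a largest maximizer, and it lies above every maximizer of $W'$. It is measurable in a parameter if $W$ is jointly measurable. Under Assumption~\ref{as:1}, the profile $b(g)$ of largest best responses to $g$ is therefore well defined, and $g\st h$ implies $b(g)\le b(h)$ almost everywhere.
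\item The set $\QQ$ of pure profiles modulo null sets is a complete lattice, and the monotone profiles are closed under its joins and meets. The metric $d(v,w)=\sum_i\int d_i(v_i,w_i)\dd\lambda_i$ on $\QQ$ is complete. There is a bounded increasing $J:\QQ\to\R$ such that $v^n\le w^n$ and $J(w^n)-J(v^n)\to0$ imply $d(v^n,w^n)\to0$.
\end{enumerate}
Convergence of pure profiles refers to $d$. It implies convergence almost everywhere along a subsequence.

Two observations will be used repeatedly. First, under Assumptions~\ref{as:1} and~\ref{as:2}(a), if $s\le s'$, then
\begin{equation}\label{eq:dom}
(p_i(\cdot\mid s),g)\preceq(p_i(\cdot\mid s'),h)\quad\Longrightarrow\quad a\le b_i(h)(s')\ \text{ for all }a\in\BR_i(s;g).
\end{equation}
Indeed, for $c\le c'$ in $A_i$, the function $u_i(c',\cdot,s,\cdot)-u_i(c,\cdot,s,\cdot)$ is increasing, and it rises when $s$ is replaced by $s'$. So $V_i(\cdot,s';h)-V_i(\cdot,s;g)$ is increasing, and (F2) applies.

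Second, let $g\st k$, and let $h_j=(1-\kappa)k_j+\kappa g_j$ for each $j$. All opponents follow $k$ with probability at least $1-N\kappa$, and otherwise their behavior still dominates $g$. For increasing $\phi$, this gives
\begin{equation}\label{eq:mix}
\phi_k-\phi_h\le N\kappa(\phi_k-\phi_g).
\end{equation}

Let $g\vee h$ be the profile in which each type plays the join of independent draws from $g$ and $h$. It dominates both. Because the join is continuous and $a\vee a=a$, a finite join of independent draws with full support has full support.

For a profile $g$ and a pure profile $v$, put $e_i(t_i)=g_i(\{a:a\not\le v_i(t_i)\}\mid t_i)$. To the sets $\Pcon$, $\Pall$, and $\PP$ we attach, in this order, three measures of the excess of $g$ over $v$:
\begin{gather*}
\Rcon(g,v)=\sum_i\operatorname*{ess\,sup}e_i,\qquad\Rall(g,v)=\sum_i\int e_i\dd\lambda_i,\\
\Rgen(g,v)=\sum_i\iint d_i\bigl(a\vee v_i(t_i),v_i(t_i)\bigr)\,g_i(da\mid t_i)\,\lambda_i(dt_i).
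\end{gather*}
By convention, $\Rall(g,v)=\infty$ if some $e_i$ equals one with positive probability. These functions have two properties.
\begin{enumerate}[label=(R\arabic*)]
\item If $R(g^n,v^n)\to0$, $R(h^n,w^n)\to0$, and $z^n\ge v^n\vee w^n$, then $R(g^n,z^n)\to0$ and $R(g^n\vee h^n,z^n)\to0$.
\item If $\Rgen(g^n,v^n)\to0$ and $d(v^n\vee z^n,z^n)\to0$, then $\Rgen(g^n,z^n)\to0$.
\end{enumerate}
For $\Rcon$ and $\Rall$, use a union bound and independence of the draws. For $\Rgen$, use uniform continuity of the join and Markov's inequality.

Call a sequence $(g^n)$ of completely mixed profiles \emph{sustainable} if $R(g^n,b(g^n))\to0$. The next lemma adapts the proof of Theorem~2 in HSX to all three sets.

\begin{lemma}\label{lem:ext}
Under Assumption~\ref{as:1}, fix one of the sets $\Pcon$, $\Pall$, $\PP$ and the associated $R$. There are a pure profile $\alpha^+$ and a sustainable sequence $(\bar g^n)$ with the following properties.
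\begin{enumerate}[label=(\alph*)]
\item If $(h^n)$ is sustainable, there are pure profiles $z^n\ge b(h^n)$ with $z^n\to\alpha^+$.
\item If $(h^n)$ is sustainable and $b(\bar g^n)\le v^n\le b(h^n)$, then $v^n\to\alpha^+$.
\item The profile $\alpha^+$ is the largest element of the set.
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1. For each perturbation $q$, the map $v\mapsto b(v^q)$ is increasing on $\QQ$. By Tarski's theorem, it has a fixed point above any $v$ with $v\le b(v^q)$. Its fixed points are equilibria of $G(q)$. Letting constant tremble probabilities vanish shows that sustainable sequences exist. Let
\[
J^*=\lim_{\tau\downarrow0}\ \sup\{J(b(g)):g\text{ completely mixed},\ R(g,b(g))\le\tau\},
\]
and choose a sustainable $(\bar g^n)$ with $J(b(\bar g^n))\to J^*$.

Every sustainable $(h^n)$ has $\limsup_nJ(b(h^n))\le J^*$. By (F3), the hypothesis of (b) therefore implies $d(v^n,b(\bar g^n))\to0$. If $(h^n)$ is sustainable, so is $(\bar g^n\vee h^n)$ by (R1). Hence $z^n=b(\bar g^n\vee h^n)$ satisfies $z^n\ge b(h^n)$ and $d(z^n,b(\bar g^n))\to0$. The same holds for every subsequence of $(\bar g^n)$. Joining any two subsequences shows that $b(\bar g^n)$ is Cauchy. Its limit $\alpha^+$ satisfies (a) and (b).

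\step2 Let $r$ belong to the set, and let $h^n$ be the completely mixed profiles that support it. At almost every type, there are distributions $\nu^n$ on $\BR_i(t_i;h^n)$ such that $\nu^n$ and $h_i^n(\cdot\mid t_i)$ both converge to $r_i(\cdot\mid t_i)$. The sequence $(h^n)$ is sustainable. For $\Pcon$ and $\Pall$, this is because $e_i^n\le\varepsilon_i^n$. For $\PP$, the functions $a\mapsto d_i(a\vee c,c)$, $c\in A_i$, are equicontinuous, so their integrals against $h_i^n(\cdot\mid t_i)-\nu^n$ tend to zero uniformly in $c$. Take $c=b_i(h^n)(t_i)$ and apply bounded convergence. With $z^n$ from (a), we have $\nu^n\st\delta_{z_i^n(t_i)}$. Passing to the limit along a subsequence gives $r\st\alpha^+$.

\step3 It remains to show that $\alpha^+$ belongs to the set. For $\PP$, let $h^n=(1-\frac1n)(\alpha^+\vee\bar g^n)+\frac1n\bar g^n$. This profile is completely mixed and dominates $\bar g^n$. By (R2), $\Rgen(\bar g^n,\alpha^+)\to0$, so the expected distance from $h^n$ to $\alpha^+$ tends to zero in $L^1$. Since $b(h^n)\ge b(\bar g^n)\to\alpha^+$, (R2) makes $(h^n)$ sustainable. Then $b(h^n)\to\alpha^+$ by (b), and a subsequence satisfies Definition~\ref{def:gen}.

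For the other two sets, let $e_i^n$ refer to the pair $(\bar g^n,b(\bar g^n))$. Put $\varepsilon_i^n=\Rcon(\bar g^n,b(\bar g^n))+1/n$ for $\Pcon$, and $\varepsilon_i^n=e_i^n+(1-e_i^n)/n$ for $\Pall$. For large $n$, we have $e_i^n<\varepsilon_i^n<1$ almost everywhere. Let $\tilde g_i^n$ be $\bar g_i^n$ conditioned to lie below $b_i(\bar g^n)$. Then $\bar g_i^n=(1-\varepsilon_i^n)\tilde g_i^n+\varepsilon_i^n\mu_i^n$, where $\mu_i^n$ has full support. Completed arbitrarily on null sets, this defines a perturbation $q^n$ with $\bar g^n\st b(\bar g^n)^{q^n}$. Step~1 gives a fixed point $v^n=b((v^n)^{q^n})$ above $b(\bar g^n)$. The profiles $(v^n)^{q^n}$ are sustainable, so $v^n\to\alpha^+$ by (b). A subsequence satisfies Definition~\ref{def:pert}.
\end{proof}

\begin{lemma}\label{lem:env}
\begin{enumerate}[label=(\alph*)]
\item A limit in $\QQ$ of monotone profiles is monotone.
\item Suppose that $T_i$ is countable or that types are Euclidean. For every pure strategy $\alpha_i$ and every set $T^*\subseteq T_i$ of full measure, there is a countable $S_i\subseteq T^*$ such that the increasing strategy
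\[
\hat\alpha_i(t)=\bigvee\{\alpha_i(s):s\in S_i,\ s\le t\}
\]
satisfies $\alpha_i\le\hat\alpha_i$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let increasing profiles $v^n$ converge to $\alpha$. By uniform continuity of the meet and the Borel--Cantelli lemma, we may pass to a subsequence such that, at almost every type, $\sup_cd_i(v_i^n\wedge c,\alpha_i\wedge c)\le2^{-n}$ for all large $n$. Replacing the terms of a meet by $\alpha_i$ one at a time gives $d_i(\bigwedge_{n\ge k}v_i^n,\alpha_i)\le2^{1-k}$ for large $k$. Hence $\bigvee_k\bigwedge_{n\ge k}v_i^n$ is an increasing representative of $\alpha_i$.

(b) The countable case is immediate. In the Euclidean case, let $B\subseteq T_i\subseteq\R^D$ have positive measure, and draw $x,y$ independently from $m_i$. Consider the $2^D$ points that take each coordinate from $x$ or from $y$. By $D$ applications of the Cauchy--Schwarz inequality, they all lie in $B$ with probability at least $m_i(B)^{2^D}$. This event and the law of $(x,y)$ are invariant under exchanging coordinates between $x$ and $y$. Thus $x,y\in B$ and $x\le y$ with positive probability. Some point of $B$ therefore lies below a subset of $B$ of positive measure.

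By exhaustion, every measurable $B$ contains a countable set such that almost every point of $B$ lies above one of its elements. Let $S_i$ be the union of these sets for $B=T^*\cap\alpha_i^{-1}(O)$, with $O$ ranging over a countable base of $A_i$. For almost every $t$, the action $\alpha_i(t)$ is a limit of actions $\alpha_i(s)$ with $s\in S_i$ and $s\le t$. Closedness of the order completes the proof.
\end{proof}

The next two lemmas deal with bounded densities. Given a product probability $m$ on $\R^D$, a \emph{segment} is an interval on a line parallel to an axis that has positive measure under the corresponding factor of $m$. We write $\langle w\rangle_L$ for the average of $w$ over the segment $L$ under that factor.

\begin{lemma}\label{lem:weight}
For every $\delta>0$, there are $K,\gamma>0$ with the following property. For every Borel $e:\R^D\to[0,1]$, there is a Borel $\theta$ with $e\le\theta\le1$ and $\int\theta\dd m\le K(\int e\dd m)^{\gamma/2}$ such that
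\begin{equation}\label{eq:osc}
\bigl\langle|\theta-\langle\theta\rangle_L|\bigr\rangle_L\le\delta\,\langle\theta-e\rangle_L\quad\text{for every segment }L.
\end{equation}
\end{lemma}

\begin{proof}
For bounded Borel $w\ge0$, let $M_lw(x)$ be the supremum of $\langle w\rangle_L$ over segments through $x$ in direction $l$. It is Borel, because open intervals with rational endpoints give the same supremum. For any finite measure on the line, this uncentered maximal operator is of weak type $(1,1)$, and hence bounded on $L^2$. Let $M=\sum_lM_l$, and let $H\ge D$ bound its norm on $L^2(m)$. Put
\[
w=\sum_{k\ge0}(2H)^{-k}M^ke,\qquad\theta=\min\{1,(4Hw)^\gamma\},
\]
where $\gamma\in(0,1]$ satisfies $4((2H)^\gamma-1)\le\delta$. Then $e\le w\le2$, $\|w\|_2\le2\|e\|_2$, and $Mw\le2Hw$. Thus $\theta\ge e$, and Jensen's inequality gives $\int\theta\dd m\le(8H\|e\|_2)^\gamma$, which is the required bound.

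Fix $L$, and let $\theta_*=\inf_L\theta$. If $\theta_*=1$, the left side of \eqref{eq:osc} is zero. Otherwise, $\theta_*=(4H\inf_Lw)^\gamma\ge4H\inf_Lw$. Since $\langle w\rangle_L\le2H\inf_Lw$, we obtain $\langle e\rangle_L\le\theta_*/2$ and, by Jensen's inequality, $\langle\theta\rangle_L\le(2H)^\gamma\theta_*$. The left side of \eqref{eq:osc} is therefore at most $2(\langle\theta\rangle_L-\theta_*)\le\delta\theta_*/2$, while the right side is at least $\delta\theta_*/2$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Under \textup{(B)}, there are $K,\gamma>0$ with the following property. Let $g$ be completely mixed, let $v$ be an increasing pure profile, and let $e_j$ refer to the pair $(g,v)$. There is a completely mixed profile $h$ such that:
\begin{enumerate}[label=(\alph*)]
\item $(P,g)\preceq(P',h)$ for every $i$ and all beliefs $P\st P'$ on $T_{-i}$ that lie between $C^{-1}m_{-i}$ and $Cm_{-i}$;
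\item the functions $e_j'$ for the pair $(h,v)$ satisfy $\int e_j'\dd m_j\le K(\int e_j\dd m_j)^{\gamma/2}$, and $e_j'<1$ wherever $e_j<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the total number of coordinates of private types. Put $\delta=1/(8C^2D)$ and $\kappa=1/(2C^2N)$. Extend $e_j$ by zero outside $T_j$, and take $\theta_j$ from Lemma~\ref{lem:weight}. Define
\[
k_j=(1-\theta_j)\delta_{v_j}+\theta_j\delta_{\overline a_j},\qquad h_j=(1-\kappa)k_j+\kappa g_j.
\]
Then $h$ is completely mixed, (b) holds, and $g_j\st(1-e_j)\delta_{v_j}+e_j\delta_{\overline a_j}\st k_j$ at every type. To prove (a), fix an increasing $\phi\ge0$ and put $\Lambda=\int(\phi_k-\phi_g)\dd m_{-i}$. We show that $\phi_k$ is close to an increasing function, first on lines and then globally.

\step1 Consider a line in the direction of one coordinate of $t_j$. On it, $\phi_k=\phi^0+\theta_j(\phi^1-\phi^0)$, where $\phi^0$ and $\phi^1$ are obtained by letting player $j$ choose $v_j(t_j)$ and $\overline a_j$. Both are increasing on the line, and $\phi^0\le\phi^1$. Each set $L_c=\{\phi^0\le c<\phi^1\}$ is the trace of an interval, and
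\[
\psi=\int_0^\infty\bigl(\one_{\{\phi^0>c\}}+\langle\theta_j\rangle_{L_c}\one_{L_c}\bigr)\dd c
\]
is increasing, where the average over a null set is taken to be zero. By \eqref{eq:osc}, the integrals along the line satisfy
\[
\int|\phi_k-\psi|\le\delta\int(\theta_j-e_j)(\phi^1-\phi^0)\le\delta\int(\phi_k-\phi_g).
\]

\step2 For a probability $\nu$ on the line with distribution function $F$, and a bounded Borel function $\varphi$ with quantile function $Q_\varphi$ under $\nu$, define
\[
S\varphi(x)=\int_0^1Q_\varphi\bigl(F(x-)+u\,\nu(\{x\})\bigr)\dd u,
\]
where $Q_\varphi(0)$ is the essential infimum. The function $S\varphi$ is increasing. The sorting operator $S$ preserves the pointwise order, is a contraction in $L^1(\nu)$, and fixes increasing functions almost everywhere. Let $S_l$ sort in the $l$th private coordinate. Step~1 and the triangle inequality give $\|S_l\phi_k-\phi_k\|_1\le2\delta\Lambda$ in $L^1(m_{-i})$.

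Apply all the $S_l$ to $\phi_k$ in turn, and call the result $\Psi$. Each $S_l$ preserves monotonicity in the other variables, and $\phi_k$ is increasing in $t_0$. So $\Psi$ is increasing. The contraction property gives $\|\Psi-\phi_k\|_1\le2D\delta\Lambda$.

\step3 Since $\int\Psi\dd(P'-P)\ge0$, the density bounds and \eqref{eq:mix} yield
\begin{align*}
\int\phi_h\dd P'-\int\phi_g\dd P
&=\int(\phi_k-\phi_g)\dd P+\int\phi_k\dd(P'-P)-\int(\phi_k-\phi_h)\dd P'\\
&\ge(C^{-1}-4CD\delta-CN\kappa)\Lambda=0.\qedhere
\end{align*}
\end{proof}

The last preparation concerns affiliation.

\begin{lemma}\label{lem:aff}
Let $m$ be a product probability on $\R^D$, and let $P,P'$ have densities $f,f'$ with respect to $m$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $f(x)f'(y)\le f(x\wedge y)f'(x\vee y)$ for all $x,y$. Then there are random vectors $x\sim P$, $y\sim P$, and $x'\sim P'$ such that $y$ and $x'$ are independent, $x\le x'$, and each coordinate of $x$ equals the corresponding coordinate of $y$ or of $x'$.
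\item Suppose that $f(x)f(y)\le f(x\wedge y)f(x\vee y)$ for all $x,y$. Then there is a product probability $\nu$ such that, for every $\delta\in(0,1)$, some integer $K$ satisfies
\[
(1-\delta)\,m(B)^K\nu(B)^2\le P(B)\quad\text{for all Borel sets }B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Draw $y\sim P$ and $x'\sim P'$ independently, and condition on $y\wedge x'$ and $y\vee x'$. For a subset $\sigma$ of the coordinates where these two points differ, let $w^\sigma$ take the larger value on $\sigma$ and the smaller value elsewhere. Let $\sigma^c$ be the complementary subset. Exchanging coordinates between the two vectors preserves $m\otimes m$. Hence the conditional probabilities of $y=w^\sigma$ and of $x'=w^\sigma$ are, up to a common factor,
\[
\pi(\sigma)=f(w^\sigma)f'(w^{\sigma^c}),\qquad\pi'(\sigma)=f'(w^\sigma)f(w^{\sigma^c}).
\]
Applying the hypothesis to $(w^\sigma,w^\tau)$ and to $(w^{\tau^c},w^{\sigma^c})$ gives $\pi(\sigma)\pi'(\tau)\le\pi(\sigma\cap\tau)\pi'(\sigma\cup\tau)$. By Holley's inequality, this condition implies $\pi\st\pi'$; zero weights are covered by the theorem of \citet{ad}.

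Thus $\pi$ and $\pi'$ have a coupling supported on pairs $\sigma\subseteq\tau$ \citep{strassen}. Such couplings form a polytope, and one can be selected measurably in $(\pi,\pi')$. Given $x'=w^\tau$, draw $\sigma$ from this coupling and put $x=w^\sigma$. Then $x$ has the same conditional law as $y$, and it has the other stated properties.

(b) For $P$-almost every $u$, we have $f(u)>0$, and each function $x_l\mapsto f(x_l,u_{-l})\one_{\{x_l\ge u_l\}}$ has positive integral. Fix such a $u$. Raising one coordinate at a time gives $f(x)f(u)^{D-1}\ge\prod_lf(x_l,u_{-l})$ for $x\ge u$. Hence $P\ge c\nu$ for some $c>0$ and some product probability $\nu$.

If $P(B)\le c^2$, then $\nu(B)^2\le P(B)^2/c^2\le P(B)$. If $P(B)\ge1-\delta$, there is nothing to prove. In the remaining case, $P(B^c)>\delta$, so absolute continuity gives $m(B)\le1-\rho$ for some $\rho>0$ that does not depend on $B$. Choose $K$ with $(1-\rho)^K\le c^2$.
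\end{proof}

\subsection{Proofs for Section~\ref{sec:pert}}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Lemma~\ref{lem:ext} gives the pure extremal elements. For monotonicity, it suffices to find increasing pure profiles $v^n$ and completely mixed profiles $h^n$ with
\[
b(\bar g^n)\le v^n\le b(h^n),\qquad R(h^n,v^n)\to0.
\]
Indeed, $(h^n)$ is then sustainable, so $v^n\to\alpha^+$ by Lemma~\ref{lem:ext}(b), and Lemma~\ref{lem:env}(a) applies. Fix a large $n$, and write $g=\bar g^n$.

\medskip\noindent(i) Let $\varepsilon=\Rcon(g,b(g))$. By (F3), there is a least monotone profile above $b(g)$; let $v$ be an increasing representative. Put $\kappa=1/(NC^2)$ and
\[
k_j=(1-\varepsilon)\delta_{v_j}+\varepsilon\delta_{\overline a_j},\qquad h_j=(1-\kappa)k_j+\kappa g_j.
\]
Then $\Rcon(h,v)\le N\varepsilon$ and $g\st k$. By (U) and compatibility, a null set of an opponent's types is null under every belief. Fix $i$, write $P_s=p_i(\cdot\mid s)$, and let $P_0$ be one of these beliefs. With $U=u_i(a,\cdot,s,\cdot)$, define
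\[
W(a,s)=\int U_k\dd(P_s-C^{-1}P_0)+C^{-1}\int U_g\dd P_0.
\]
The measure $P_s-C^{-1}P_0$ is nonnegative and stochastically increasing in $s$, and $k$ is stochastically increasing in type. The second term uses a belief that does not depend on $s$. Therefore $W$ is supermodular in $a$ and has increasing differences in $(a,s)$. By (F2), its largest maximizer $w_i(s)$ is measurable and increasing.

For $c\le a$, let $\phi=u_i(a,\cdot,s,\cdot)-u_i(c,\cdot,s,\cdot)$. The increments of $W-V_i(\cdot,s;g)$ and of $V_i(\cdot,s;h)-W$ from $c$ to $a$ are, respectively,
\[
\int(\phi_k-\phi_g)\dd(P_s-C^{-1}P_0)\quad\text{and}\quad C^{-1}\!\int(\phi_k-\phi_g)\dd P_0-\int(\phi_k-\phi_h)\dd P_s.
\]
Both are nonnegative, the second by \eqref{eq:mix} and $P_s\le CP_0$. Hence $b(g)\le w\le b(h)$. Minimality of $v$ gives $v\le w\le b(h)$.

\medskip\noindent(ii) Apply Lemma~\ref{lem:env}(b) to each $b_i(g)$, and call the resulting increasing profile $v$. Then $b(g)\le v$, so $\Rall(g,v)\le\Rall(g,b(g))$. Take $h$ from Lemma~\ref{lem:bounded}. Since $\lambda_j$ and $m_j$ are equivalent, part~(b) of that lemma gives $\Rall(h,v)\to0$ as $n\to\infty$. Part~(a) and \eqref{eq:dom} give $b_i(g)(s)\le b_i(h)(s')$ whenever $s\le s'$. Taking the join over $s\in S_i$ with $s\le s'$ yields $v\le b(h)$.
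\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:pert}]
The payoff conditions are immediate. In both examples, the density is the product of a function of the own type, a function of the opponent's type, and the indicator of a sublattice of type pairs. This gives (A).

\medskip\noindent(a) Write $y=1-a$ for the shortfall of an action. The unique best response has shortfall $y_i=\min\{1,2\bar y_j\}$, where $\bar y_j$ is the opponent's expected realized shortfall. Suppose that both tremble probabilities at $\tau_0$ are at most $1/2$. Full support gives $\bar y_j>y_j/2$ at that type, so $y_i=1$ or $y_i>y_j$. Applied to the player with the smaller shortfall, this shows that both choose $0$ at $\tau_0$.

Now take a constant tremble probability $\varepsilon\le1/2$. For $k\ge1$, let the tremble distribution at $\tau_k$ have mean shortfall $4^{-k}$. The shortfalls $4^{-k}\varepsilon/(1+\varepsilon)$ at these types, together with action $0$ at $\tau_0$, form an equilibrium. Letting $\varepsilon\to0$ proves (a).

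\medskip\noindent(b) A type strictly prefers to invest if it exceeds the probability that the opponent does not invest, and strictly prefers not to invest if it is smaller. Fix constant tremble probabilities of at most $1/2$ and any equilibrium. Each firm's type $\tau_0$ fails to invest with probability at least some $\eta>0$. Type $\tau_{2l+1}$ assigns probability $5/n_{l+1}$ to $\tau_0$. For large $l$, we have $5\eta/n_{l+1}>\tau_{2l+1}$, so this type does not invest. Moreover, $\tau_{2l+1}$ assigns probability $1/2$ to $\tau_{2l+3}$. If the latter type does not intend to invest, the former expects noninvestment with probability at least $1/4>\tau_{2l+1}$. By downward induction on $l$, no odd-indexed type invests.

Next, let type $\tau_k$ choose $0$ with probability $\tau_k$ when it trembles, and suppose that exactly the even-indexed types intend to invest. Type $\tau_{2l}$ assigns probability $\tau_{2l}/2$ to types other than $\tau_{2l+2}$. It therefore expects noninvestment with probability at most $\tau_{2l}/2+\tau_{2l+2}<\tau_{2l}$. So this profile is an equilibrium for every constant tremble probability of at most $1/2$, which proves (b).
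\end{proof}

\subsection{Proofs for Section~\ref{sec:gen}}

Let $\alpha$ be the largest element of $\PP$, and let $(g^n)$ support it. Take $S_i$ and $\hat\alpha_i$ from Lemma~\ref{lem:env}(b), with $T^*$ the set of types at which the conditions of Definition~\ref{def:gen} hold. The following lemma reduces monotonicity to a comparison of beliefs.

\begin{lemma}\label{lem:reduce}
Suppose that, for every $i$, every $s\in S_i$, and every $\delta>0$, there are completely mixed profiles $h^n$ and a set $B\subseteq T_i$ with $\lambda_i(B)\le\delta$ such that $\limsup_n\Rgen(h^n,\hat\alpha)\le\delta$ and
\begin{equation}\label{eq:transfer}
(p_i(\cdot\mid s),g^n)\preceq(p_i(\cdot\mid s'),h^n)\quad\text{for all }n\text{ and all }s'\ge s\text{ outside }B.
\end{equation}
Then $\alpha=\hat\alpha$ almost everywhere, so $\alpha$ is monotone.
\end{lemma}

\begin{proof}
Enumerate the pairs $(i,s)$. Apply the hypothesis to the first $k$ pairs with some $\delta\le2^{-k}$, and let $H^k$ be the join of the resulting profiles at an index $n_k\ge k$. By (R1), we can choose $\delta$ and then $n_k$ so that $\Rgen(H^k,\hat\alpha)\le1/k$. Raising $h^n$ preserves \eqref{eq:transfer}.

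By the Borel--Cantelli lemma and \eqref{eq:dom}, the following holds at almost every $s'$. For each $s\in S_i$ with $s\le s'$, the action $b_i(H^k)(s')$ lies above $\BR_i(s;g^{n_k})$ for all large $k$. These sets contain actions converging to $\alpha_i(s)$. Thus every limit point of $b_i(H^k)(s')$ lies above $\hat\alpha_i(s')$. It follows that $d(\hat\alpha\vee b(H^k),b(H^k))\to0$, so $(H^k)$ is sustainable by (R2). By Lemma~\ref{lem:ext}(a), almost every $s'$ has a limit point of $b_i(H^k)(s')$ below $\alpha_i(s')$. Hence $\hat\alpha\le\alpha\le\hat\alpha$.
\end{proof}

Only the opponents' components of $h^n$ enter \eqref{eq:transfer}. Unless it is specified otherwise, we set $h_i^n=g_i^n$, whose excess over $\hat\alpha_i$ tends to zero. Write $P=p_i(\cdot\mid s)$ and $P'=p_i(\cdot\mid s')$.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We verify the hypothesis of Lemma~\ref{lem:reduce} with $B=\varnothing$.

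\medskip\noindent(i) Step 1. Let $T_j^*$ be the set of types $z$ at which $g_j^n(\cdot\mid z)$ converges to $\delta_{\alpha_j(z)}$ and $\alpha_j(z)\le\hat\alpha_j(z)$. Then $t_j\in T_j^*$ holds $P$-almost surely. Given $t_j$ and a finite list $\mathbf y$ of points in the Euclidean space containing $T_j$, form all points obtained from $t_j$ by replacing some of its coordinates with those of one member of $\mathbf y$. Keep those that belong to $T_j^*$ and lie below $t_j$, counted with multiplicity. Let $g_j^n[t_j;\mathbf y]$ be the law of the join of independent draws from $g_j^n$, one at $t_j$ and one at each point kept. This law has full support, and it rises stochastically when the list is extended.

Fix $\theta\in(0,1)$. Apply Lemma~\ref{lem:aff}(b) to $P$ with $\theta^{N-1}$ in place of $\delta$, obtaining $\nu$ and $K$. Draw $y^1,\ldots,y^K$ from $m_{-i}$ and $y^{K+1},y^{K+2}$ from $\nu$, all independently. Let $\mathbf y_j$ be the list of their $j$th components. Because $m_{-i}$ and $\nu$ are product measures, these lists are independent across players. Define the completely mixed strategies
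\[
h_j^n(\cdot\mid t_j)=(1-\theta)\,\E\,g_j^n[t_j;\mathbf y_j]+\theta\,\delta_{\overline a_j}.
\]
Fix $t_j\in T_j^*$ and $\mathbf y_j$. Each of the finitely many draws converges in probability to an action $\alpha_j(z)\le\hat\alpha_j(z)\le\hat\alpha_j(t_j)$. Bounded convergence gives $\limsup_n\Rgen(h^n,\hat\alpha)\le\theta\sum_j\operatorname{diam}A_j$, which is at most $\delta$ for small $\theta$.

\step2 Fix $n$, $s'\ge s$, and an increasing $\phi$. Let
\[
\Gamma(x',y)=\int\phi(a_{-i},x')\bigotimes_{j\ne i}g_j^n[x_j';y_j](da_j).
\]
Take $x,y,x'$ from Lemma~\ref{lem:aff}(a). Almost surely, $x\le x'$ and each $x_j$ is among the points kept in $g_j^n[x_j';y_j]$. Hence $\phi_{g^n}(x)\le\Gamma(x',y)$. Since $y$ and $x'$ are independent,
\begin{equation}\label{eq:fold}
\int\phi_{g^n}\dd P\le\iint\Gamma(x',y)\,P(dy)\,P'(dx').
\end{equation}

\step3 Fix $x'$, and put $\ell(y)=\phi(\overline a_{-i},x')-\Gamma(x',y)\ge0$. Under $h^n$, all opponents choose their top actions with probability at least $\theta^{N-1}$, independently of the samples. Otherwise their behavior dominates that obtained from any single sample $y^r$. Therefore
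\begin{align*}
\phi(\overline a_{-i},x')-\phi_{h^n}(x')&\le(1-\theta^{N-1})\,\E\min_r\ell(y^r)\\
&=(1-\theta^{N-1})\int_0^\infty m_{-i}(\ell>c)^K\,\nu(\ell>c)^2\dd c\ \le\ \int\ell\dd P.
\end{align*}
That is, $\phi_{h^n}(x')\ge\int\Gamma(x',y)P(dy)$. Together with \eqref{eq:fold}, this proves \eqref{eq:transfer}.

\medskip\noindent(ii) Let $(a^k)$ be dense in $A_j$. For $\rho>0$ and $c\in A_j$, put
\[
\Pi_\rho(c)=c\vee\bigvee\Bigl\{a^k:\min_{c'\le c}d_j(a^k,c')<\rho\Bigr\}.
\]
This map is increasing. It is Borel because the minimum equals $\min_{c'}d_j(a^k,c'\wedge c)$, which is continuous in $c$. Every action at distance less than $\rho$ from an action below $c$ lies below $\Pi_\rho(c)$. As $\rho\to0$, the actions $a^k\vee c$ entering the join approach $c$ uniformly. Local completeness gives $\Pi_\rho(c)\to c$.

Let $v_j=\Pi_\rho(\hat\alpha_j)$. Since $\alpha\le\hat\alpha$, the functions $e_j^n$ for the pair $(g^n,v)$ tend to zero almost everywhere. Lemma~\ref{lem:bounded} gives completely mixed profiles $h^n$ that satisfy \eqref{eq:transfer} and $\Rgen(h^n,v)\to0$. Finally, $v\to\hat\alpha$ as $\rho\to0$, so (R2) gives $\limsup_n\Rgen(h^n,\hat\alpha)\le\delta$ for small $\rho$.
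\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
In the preceding proof, the belief $P'$ enters only through Lemmas~\ref{lem:bounded}(a) and~\ref{lem:aff}(a). Their hypotheses hold for $P'=p_i'(\cdot\mid s')$, so \eqref{eq:transfer} holds with this belief on the right. Repeat the proof of Lemma~\ref{lem:reduce}, computing $b(H^k)$ in the second game. It gives $\alpha^+(p)\le\hat\alpha\le\alpha^+(p')$. For the smallest equilibria, reverse the orders and interchange the games.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Steps 1 and 2 prove sufficiency through Lemma~\ref{lem:reduce}. Step 3 proves necessity.

\step1 Fix $i$, $s$, and $\delta$. Choose finitely many types $s'\ge s$ so that the set $B$ of remaining types above $s$ has measure at most $\delta$. Let finite sets $F_j'^{\,l}$ increase to $T_j$ as $l\to\infty$. Enlarging $F$ preserves the comparison in (T). Thus there are finite sets $F_j^l\supseteq F_j'^{\,l}$ that satisfy it for $F'^{\,l}$, $\varepsilon=2^{-l}$, and all the chosen $s'$.

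Fix $n$, and write $g=g^n$. Take independent draws $X_j(z)\sim g_j(\cdot\mid z)$, and put
\[
Y_j^l(t_j)=\bigvee\{X_j(z):z\in F_j^l,\ z\le t_j\}.
\]
Let $k^l$ be the profile in which type $t_j$ plays $\overline a_j$ when $e^{F'^{\,l},2^{-l}}$ prescribes $1$, and plays $Y_j^l(t_j)$ otherwise. For increasing $\phi$ and $\beta\in\{0,1\}^{N-1}$, let $\psi(\beta,t_{-i})$ be the expectation of $\phi$ when player $j$ chooses $\overline a_j$ if $\beta_j=1$ and $Y_j^l(t_j)$ if $\beta_j=0$. Then $\psi$ is increasing, $\phi_g\le\psi_{e^{F^l,0}}$, and $\phi_{k^l}=\psi_{e^{F'^{\,l},2^{-l}}}$. Hence
\begin{equation}\label{eq:kl}
(P,g)\preceq(P',k^l)\quad\text{for every }l.
\end{equation}

\step2 The profiles $k^l$ lack full support outside $F'^{\,l}$, so we combine them. Fix $\theta\in(0,1)$ and an integer $l_0\ge1$. Choose neighborhoods $O_j(z)$ of $\underline a_j$ such that $d_j(a\vee c,c)\le\theta\lambda_j(\{z\})$ for all $a\in O_j(z)$ and $c\in A_j$. Let $\Xi_j$ be the join, over all $z\in T_j$, of independent draws from $g_j(\cdot\mid z)$ conditioned on $O_j(z)$. Adding the draws one at a time shows that $d_j(\Xi_j\vee c,c)\le\theta$ for all $c$. The same estimate for all but finitely many draws shows that $\underline a_j$ is in the support of $\Xi_j$. Put
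\[
\gamma_l=(1-2^{-l})^{N-1}\prod_{j\ne i}\prod_{z\in F_j^l}g_j(O_j(z)\mid z)>0,\qquad\eta_l=\theta^{N-1}2^{l_0-l}\gamma_l/N.
\]

Define $h=h^n$ as follows. A type in $F_j'^{\,l_0}$ plays $\overline a_j$ with probability $\theta$, and otherwise plays the join of $\Xi_j$ and an independent draw from $k_j^{l_0}$. For $l>l_0$, a type in $F_j'^{\,l}\setminus F_j'^{\,l-1}$ is \emph{active at level $l$} with probability $\eta_l$. It then plays the join of $\Xi_j$ and an independent draw from $g_j$, and otherwise plays $\overline a_j$. This profile is completely mixed. As $n\to\infty$, each $Y_j^{l_0}(t_j)$ converges in probability to an action below $\hat\alpha_j(t_j)$. So $\limsup_n\Rgen(h^n,\hat\alpha)\le\delta$ if $\theta$ is small and $l_0$ is large.

Fix $t_{-i}$ and an increasing $\phi$, and let $\ell=\phi(\overline a_{-i},t_{-i})-\phi(\cdot,t_{-i})$. This loss is nonnegative and decreasing. Let $\Xi^l$ have components $\Xi_j$ if $t_j\in F_j'^{\,l}$ and $\overline a_j$ otherwise. Consider the event that no type in $F'^{\,l}$ makes a mistake under $k^l$ and that $X_j(z)\in O_j(z)$ for all $z\in F_j^l$. It has probability at least $\gamma_l$, and conditional on it, play is dominated by $\Xi^l$. Thus $\ell_{k^l}\ge\gamma_l\,\E\ell(\Xi^l)$.

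Now split the loss under $h$ according to the highest level at which an opponent is active. If nobody is active, the conditional loss is at most $(1-\theta^{N-1})\ell_{k^{l_0}}$. Level $l$ is the highest with probability at most $N\eta_l$, and play then dominates $\Xi^l$. Hence
\[
\ell_h\le(1-\theta^{N-1})\,\ell_{k^{l_0}}+\sum_{l>l_0}\theta^{N-1}2^{l_0-l}\,\ell_{k^l}.
\]
The weights sum to one and do not depend on $t_{-i}$. So $\phi_h$ lies above a fixed convex combination of the $\phi_{k^l}$, and \eqref{eq:kl} gives \eqref{eq:transfer}.

\step3 Suppose that (T) fails for $i$, $s\le s'$, $\varepsilon$, and $F'$. Let finite sets $F_j^n$ increase to $T_j$. After subtracting constants and rescaling, there are increasing functions $\phi^n$ on $\{0,1\}^{N-1}\times T_{-i}$, with values in $[-1,1]$, such that
\[
\Delta_n:=\int\phi^n_{e^{F^n,0}}\dd P>0>\int\phi^n_{e^{F',\varepsilon}}\dd P'.
\]
Put $c_1=1$ and $c_{n+1}=c_n\Delta_n/4$, so that $\sum_{l>n}c_l\le c_n\Delta_n/3$.

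Each opponent has actions $\{0,1,2\}$ and payoff $-(a_j-1)^2$. Let $\beta_j=\one_{\{a_j=2\}}$, and let $Z$ be the indicator that some opponent chooses $0$. Player $i$ has actions $\{0,1\}\cup\{1+1/n:n\ge1\}$, with payoffs
\[
u_i(0)=0,\qquad u_i(1)=-Z,\qquad u_i(1+1/n)=-Z+\sum_{l\ge n}c_l\,\phi^l(\beta,t_{-i}).
\]
These payoffs are continuous in actions. The gain from a higher action is a nonnegative combination of the increasing functions $-Z$ and $\phi^l$. Assumptions~\ref{as:1} and~\ref{as:2}(a) therefore hold.

Along any supporting sequence, each opponent's type converges to its dominant action $1$. Eventually the probability of action $2$ is at most $\varepsilon$ throughout the finite sets $F_j'$. Then $-Z$ and every $\phi^l$ have negative expectation at type $s'$, whose unique best response is $0$. So every element of $\PP$ prescribes $0$ at $s'$.

Now let each opponent play $1$ on $F_j^n$ and $2$ elsewhere, except that with probability $\eta_n$ she draws an action uniformly. Call this behavior $\tilde g^n$. Choose $\eta_n\to0$ so small that action $1+1/n$ has positive payoff at type $s$. This is possible because its payoff at $\eta_n=0$ is at least $2c_n\Delta_n/3$. Thus $0$ is not a best response at $s$. As $n\to\infty$, payoffs at $s$ converge uniformly to those against the constant action $1$. Since $\int\phi^l(0,\cdot)\dd P\le\int\phi^l(0,\cdot)\dd P'<0$, the limiting maximizers are $0$ and $1$. Action $0$ is isolated, so $b_i(\tilde g^n)(s)\to1$.

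Pass to a subsequence along which $b_i(\tilde g^n)$ converges at every type. The behavior $\tilde g_j^n$ is realized by the intended action $1$ under a perturbation with tremble probability $\eta_n$ on $F_j^n$ and $1-\eta_n/6$ elsewhere. With any vanishing trembles for player $i$, the limit therefore belongs to $\Pall\subseteq\PP$. It prescribes $1$ at $s$. Hence the largest elements of $\PP$ and $\Pall$ are strictly higher at $s$ than at $s'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
With finite private types, take $F_j=T_j$ in (T) and use Assumption~\ref{as:2}(b). Suppose instead that $N=2$ and $T_0$ is finite. By \citet{strassen}, there are $x\sim P$ and $x'\sim P'$ with $x\le x'$. Only finitely many values of $x'$ have $x_j'\in F_j'$. Choose a finite $F_j$ such that $\Pr(x_j\notin F_j\mid x')\le\varepsilon$ at all of them. For increasing $\phi$,
\[
\E\,\phi(\one_{\{x_j\notin F_j\}},x)\le\E\,\phi(\one_{\{x_j\notin F_j\}},x')\le\int\phi_{e^{F',\varepsilon}}\dd P',
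\]
which is (T). Both hypotheses are invariant under reversing the orders.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:tails}]
In (a), $Q\st Q'$ gives Assumption~\ref{as:2}(b), and (U) holds with $C=2$. The densities are bounded above because $2^{-k}(k+1)^4$ is bounded.

In (b), each belief equals $\frac12\pi(\cdot\mid t_i)+\frac12m_{-i}$. This gives the lower bound and reduces Assumption~\ref{as:2}(b) to the same property for $\pi$. Player~1's beliefs under $\pi$ increase by construction. Player~2's type $k<\infty$ assigns probability $1/2$ to each of $(t_0,t_1)=(0,1)$ and $(k,1)$, so these beliefs increase with $k$. They put half their mass on the smallest point, while type $\infty$ puts half its mass on the largest point $(\infty,3)$. So type $\infty$ has the highest belief.

To violate (T), take $i=1$, $s=1$, $s'=2$, $F_2'=\{\infty\}$, and $\varepsilon=1/4$. Given a finite $F_2$, choose an integer $k\ge1$ outside it, and let
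\[
\phi(\beta,t_0,t_2)=\one_{\{t_0>k\}}+\beta\,\one_{\{t_0=k\}}.
\]
This function is increasing. The two types have the same belief about $t_0$, so only the second term matters. In (a), it contributes at least $\frac23\,2^{-k}$ for the lower type and $(\frac13+\frac23\cdot\frac14)2^{-k}=\frac12\,2^{-k}$ for the higher type. In (b), it contributes at least $\frac12\,2^{-k-1}$ for the lower type and at most $(\frac12\cdot\frac14+\frac12\cdot\frac23)2^{-k-1}=\frac{11}{24}\,2^{-k-1}$ for the higher type. In both cases the comparison in (T) fails.
\end{proof}

\end{document}
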